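\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak{S}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\ELoop}{\mathrm{ELoop}}
\newcommand{\sharpP}{\#\mathrm{P}}
\newcommand{\down}{^{\downarrow}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Schubert loops]{Schubert loops and the steady state \\ of the inhomogeneous TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
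We give a positive counting rule for the Schubert expansion of every stationary weight of the inhomogeneous TASEP on a ring, with both alphabets of rates present. We express each weight as the trace of an operator whose matrix in the Schubert basis is built from Schubert structure constants. Together with a theorem of Hodges and Yin, this shows that the coefficients in the Lam--Williams conjecture count objects that can be recognized in polynomial time. This answers, in the sense of $\sharpP$, a question left open by the recent geometric proof of that conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) on a ring is a Markov chain in which particles labeled $1,\ldots,n$ trade places with their neighbors. Lam and Williams \cite{LW12} let the rate of an exchange depend on the smaller particle. They conjectured that the stationary weights, suitably normalized, are positive sums of monomials and even of Schubert polynomials. Ayyer and Linusson \cite{AL14} proposed a monomial formula in terms of multiline queues, which Arita and Mallick \cite{AM13} proved. Cantini \cite{Can16} added a second alphabet, so that the rate depends on both particles. Kim and Williams \cite{KW23} expressed the weights of evil-avoiding states as products of double Schubert polynomials. Very recently, Schubert positivity was proved for all states and in both alphabets \cite{SP26}, with the coefficients interpreted as numbers of flags. The problem of finding a combinatorial interpretation of these coefficients is posed in \cite[Section 6]{SP26}.

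In this paper, we show that the coefficients count objects that we call \emph{Schubert loops}. A loop has size polynomial in $n$ and can be recognized in deterministic polynomial time. Thus the coefficients belong to $\sharpP$, which is the standard for a combinatorial interpretation proposed by Pak \cite{Pak22}. The rule holds for every state, and it includes the original one-alphabet coefficients of Lam and Williams. It also gives a positive formula for the weights in both alphabets, as requested in \cite[Problem 11.1]{KW23}.

A loop consists of two permutations and two of the objects that Hodges and Yin \cite{HY26} use to count Schubert structure constants. Our contribution is the subtraction-free reduction to those constants. The rule is therefore no more elementary than theirs, and we do not know a tableau rule that avoids them. We state their theorem in Section~\ref{sec:constants}. In Sections~\ref{sec:shuffle} and~\ref{sec:residues}, we recall two further operations that preserve Schubert positivity: the substitution of shuffled alphabets, due to Bergeron and Sottile \cite{BS98}, and divided differences.

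To bring these operations to bear, we need a formula for the weights. After recalling Cantini's exchange relations in Section~\ref{sec:weights}, we encode each state by the history of a queue in Section~\ref{sec:queues}, and we solve the relations along this history in Section~\ref{sec:formula}. The result is an iterated residue, a flagged analog of the Catalan function formula for $k$-Schur functions of Blasiak, Morse, Pun and Summers \cite{BMPS19}. We derive it in full so that nothing here depends on \cite{SP26}, and we claim no priority for this step.

The residue would be a divided difference if its numerator contained a whole Vandermonde product, but some of the factors are missing. In Section~\ref{sec:trace}, we show that deleting these factors amounts to feeding the output of a divided difference back into its input and taking a trace. This is close in spirit to the expression of Hessenberg classes through products of Schubert classes by Anderson and Tymoczko \cite{AT10}. In the monomial basis the trace is the residue, and in the Schubert basis all of its terms are nonnegative. We deduce the counting rule in Section~\ref{sec:loops}, where we also exhibit the two objects asked for in \cite{SP26} for the state $13524$. In Section~\ref{sec:full}, we account for the linear factors of the weights.

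\section{Schubert polynomials}

\subsection{Structure constants}
\label{sec:constants}

We use \cite{Mac91} for the basic properties of Schubert polynomials. Write $\inv(\rho)$ for the number of inversions of $\rho\in\Sym_\infty$, and let $\Sym^{(k)}$ be the set of permutations with no descent after position $k$. The Schubert polynomials $\sch_\rho$ with $\rho\in\Sym^{(k)}$ form a basis of $\Z[z_1,\ldots,z_k]$, and $\sch_\rho$ is homogeneous of degree $\inv(\rho)$. The Lehmer code shows that
\begin{equation}
\rho\in\Sym^{(k)} \quad\Longrightarrow\quad \rho\in\Sym_{k+\inv(\rho)}.
\label{e:size}
\end{equation}
We write $[g\mid f]$ for the coefficient of a basis element $g$ in $f$. The \emph{Schubert structure constants} are $c_{\alpha,\beta}^{\gamma}=[\sch_\gamma\mid\sch_\alpha\sch_\beta]$.

\begin{theorem}[{\cite[Theorem 1.1]{HY26}}]
For $\alpha,\beta,\gamma\in\Sym_N$, there is a set $\Wit_N(\alpha,\beta;\gamma)$ of binary strings with exactly $c_{\alpha,\beta}^{\gamma}$ elements. These strings have length bounded by a polynomial in $N$, and a single deterministic algorithm decides membership in time polynomial in $N$.
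\label{thm:HY}
\end{theorem}

We call these strings \emph{witnesses}. In the terminology of \cite{HY26}, a witness encodes a consistent label together with a positive integer no greater than its weight.

For a partition $\mu$, let $w_\mu$ be the permutation with Lehmer code $\mu$. The double Schubert polynomial of $w_\mu$ is a product of linear forms, and its expansion into single Schubert polynomials \cite[Chapter VI]{Mac91} reads
\begin{equation}
K_\mu(t,u):=\prod_{i}\prod_{j=1}^{\mu_i}(t_i+u_j)
=\sum_{\inv(\tau w_\mu)=|\mu|-\inv(\tau)}\sch_{\tau w_\mu}(t)\,\sch_\tau(u).
\label{e:cauchy}
\end{equation}
Say that $\tau$ \emph{fits} $\mu$ if it occurs in this sum. For example, $\mu=(4,3,3,2)$ has $w_\mu=546312$. The permutation $\tau=13542$ has $4$ inversions, and it fits $\mu$ because $\tau w_\mu=246513$ has $8$.

\subsection{Shuffled alphabets}
\label{sec:shuffle}

A \emph{shuffle} of $x_1,\ldots,x_m$ and $t_1,\ldots,t_m$ is a list $y=(y_1,\ldots,y_{2m})$ of these variables in which each alphabet appears in order. Define $\varepsilon_y\in\Sym_{2m}$ by $\varepsilon_y(k)=a$ if $y_k=x_a$, and $\varepsilon_y(k)=m+a$ if $y_k=t_a$. For $\sigma,\rho\in\Sym_m$, let $\sigma\times\rho\in\Sym_{2m}$ be their block sum. We include a proof of the following result of Bergeron and Sottile, since the size of the symmetric group matters to us.

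\begin{lemma}[\cite{BS98}]
Let $\varepsilon=\varepsilon_y$. For $\sigma,\rho\in\Sym_m$ and $\pi\in\Sym_{2m}$, we have
\begin{equation}
[\sch_\sigma(x)\sch_\rho(t)\mid\sch_\pi(y)]=c_{\varepsilon,\pi}^{(\sigma\times\rho)\varepsilon}.
\label{e:shuffle}
\end{equation}
\label{lem:shuffle}
\end{lemma}

\begin{proof}
In a complete flag variety, let $Z_\gamma$ and $Z^\gamma$ be the closures of the orbits of the coordinate flag $\gamma$ under the upper and lower triangular groups, respectively. The class of $Z^\pi$ is $\sch_\pi(z)$, where $z_k=-c_1(V_k/V_{k-1})$, and these classes are dual to those of the $Z_\gamma$. Schubert polynomials indexed by $\Sym^{(m)}\setminus\Sym_m$ vanish in $H^*(\Fl_m)$.

Embed $\Fl_m\times\Fl_m$ in $\Fl_{2m}$ by taking direct sums of the subspaces of the two flags, in the order prescribed by $y$. Then $z_k$ restricts to $y_k$. Hence the left side of \eqref{e:shuffle} is the integral of $\sch_\pi(z)$ over the image of $Z_\sigma\times Z_\rho$.

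The embedding is equivariant for block diagonal matrices, and it sends the pair of coordinate flags $(\sigma,\rho)$ to $(\sigma\times\rho)\varepsilon$. So the image of $Z_\sigma\times Z_\rho$ lies in $Z_{(\sigma\times\rho)\varepsilon}$. It also lies in $Z^\varepsilon$, because the lower triangular orbit of the pair of standard flags is dense in $\Fl_m\times\Fl_m$. The Richardson variety $Z^\varepsilon\cap Z_{(\sigma\times\rho)\varepsilon}$ is irreducible, has class $[Z^\varepsilon][Z_{(\sigma\times\rho)\varepsilon}]$, and has dimension
\[
\inv((\sigma\times\rho)\varepsilon)-\inv(\varepsilon)=\inv(\sigma)+\inv(\rho);
\]
see \cite[Section 1.3]{Bri05}. It therefore equals the image of $Z_\sigma\times Z_\rho$, and \eqref{e:shuffle} follows.
\end{proof}

For example, $\sch_{134562}$ is the fourth elementary symmetric polynomial in five variables, and
\begin{equation}
\sch_{134562}(x_1,x_2,x_3,x_4,t_1)=\sch_{23451}(x)+\sch_{13452}(x)\,\sch_{21}(t).
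\label{e:shuffle-ex}
\end{equation}

\subsection{Residues}
\label{sec:residues}

Let $P(s)$ and $Q(s)$ be polynomials over a commutative ring, with $Q$ monic. We write $\Res_s P/Q$ for the coefficient of $s^{-1}$ when $P/Q$ is expanded in decreasing powers of $s$. If $Q$ splits with simple roots $\theta$ over a field, this is $\sum_\theta P(\theta)/Q'(\theta)$. Residues in several variables are taken one variable at a time.

Let $\partial_i$ be the divided difference in $z_i,z_{i+1}$. If $\eta(i)<\eta(i+1)$, then $\partial_i\sch_\eta=0$. Otherwise $\partial_i$ exchanges these two entries of $\eta$.

\begin{definition}
Given $q_1\leq\cdots\leq q_\ell$ with $q_i\geq i$, set
\[
D=D_1D_2\cdots D_\ell,\qquad D_i=\partial_{q_i-1}\cdots\partial_{i+1}\partial_i,
\]
where $D_i$ is the identity if $q_i=i$. If $D\sch_\eta\neq0$, define $\eta\down$ by $D\sch_\eta=\sch_{\eta\down}$. Otherwise $\eta\down$ is undefined.
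\label{def:D}
\end{definition}

For example, $q=(2,3,5,5)$ gives $D=\partial_1\cdot\partial_2\cdot\partial_4\partial_3\cdot\partial_4$ and $246513\down=124563$. The operator $D$ has the following standard residue form.

\begin{lemma}
For $g\in\Z[z_1,\ldots,z_\ell]$, we have
\begin{equation}
Dg=\Res_{s_1,\ldots,s_\ell}\ \frac{g(s)\prod_{j<k}(s_k-s_j)}{\prod_{k=1}^{\ell}\prod_{a=1}^{q_k}(s_k-z_a)}.
\end{equation}
\label{lem:D}
\end{lemma}

\begin{proof}
We show by descending induction on $i$ that
\[
D_i\cdots D_\ell\, g=\Res_{s_i,\ldots,s_\ell}\ \frac{g(z_1,\ldots,z_{i-1},s_i,\ldots,s_\ell)\prod_{i\leq j<k}(s_k-s_j)}{\prod_{k\geq i}\prod_{a=i}^{q_k}(s_k-z_a)}.
\]
There is nothing to prove for $i=\ell+1$. In the formula for $i+1$, multiply the numerator and the denominator by $\prod_{k>i}(s_k-z_i)$. This shows that $D_{i+1}\cdots D_\ell\, g=h(z_i)$, where
\[
h(s_i)=\Res_{s_{i+1},\ldots,s_\ell}\ \frac{g(z_1,\ldots,z_{i-1},s_i,\ldots,s_\ell)\prod_{i\leq j<k}(s_k-s_j)}{\prod_{k>i}\prod_{a=i}^{q_k}(s_k-z_a)}.
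\]
Since $q_k\geq q_i$ for $k>i$, the coefficients of the polynomial $h$ are symmetric in $z_i,\ldots,z_{q_i}$, so $D_i$ treats them as constants. Finally, $D_i z_i^d=\Res_s s^d/\prod_{a=i}^{q_i}(s-z_a)$, because both sides equal the complete symmetric polynomial of degree $d-q_i+i$ in $z_i,\ldots,z_{q_i}$.
\end{proof}

\section{The exclusion process}

\subsection{Stationary weights}
\label{sec:weights}

A state of the \emph{inhomogeneous TASEP} is a permutation $w=w_1\cdots w_n$, with positions read modulo $n$. Whenever $w_l=a<c=w_{l+1}$, the particles $a$ and $c$ trade places at rate $x_a+u_{n+1-c}$. The \emph{stationary weights} $\Psi_w(x,u)$ are the stationary probabilities, scaled so that
\begin{equation}
\Psi_{12\cdots n}=\prod_{1\leq a<c\leq n}(x_a+u_{n+1-c})^{c-a-1}.
\end{equation}
They are invariant under rotation of $w$. For example, $\Psi_{123}=x_1+u_1$ and $\Psi_{132}=x_1+x_2+u_1+u_2$. The chain of Lam and Williams is the case $u=0$, and the second alphabet of \cite{KW23} is $-u$.

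For $0\leq b\leq n$, put
\[
X_b(z)=\prod_{a=1}^{b}(z-x_a),\qquad Y_b(z)=\prod_{j=1}^{n-b}(z+u_j).
\]
The only fact about the chain that we use is the following theorem of Cantini, in the form given in \cite{KW23}.

\begin{theorem}[\cite{Can16}]
There are polynomials $\psi_w(z_1,\ldots,z_n)$ over $\Q(x,u)$, indexed by $w\in\Sym_n$, with the following properties:
\begin{enumerate}
\item $\psi_{12\cdots n}=\Psi_{12\cdots n}\prod_{c=1}^n X_{c-1}(z_c)Y_c(z_c)$;
\item $\psi_{w_2\cdots w_nw_1}(z_2,\ldots,z_n,z_1)=\psi_w(z_1,\ldots,z_n)$;
\item if $w_l=c>a=w_{l+1}$ and $w'$ is obtained by exchanging these entries, then
\[
(x_a+u_{n+1-c})\,\psi_{w'}=(z_l+u_{n+1-c})(z_{l+1}-x_a)\,\partial_l\psi_w;
\]
\item $\Psi_w$ is the coefficient of $(z_1\cdots z_n)^{n-1}$ in $\psi_w$.
\end{enumerate}
\label{thm:cantini}
\end{theorem}

\subsection{Queues}
\label{sec:queues}

Rotate $w$ so that $w_n=n$. We build the rest of $w$ with a first-in, first-out queue.

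\begin{definition}
Begin with an empty queue. In \emph{stage} $b$, for $b=1,\ldots,n-1$, the particle $b$ \emph{enters} at the back, and then $k_b$ moves are made, where $0\leq k_b<b$. A \emph{move} sends the front particle to the back. The \emph{history} of $w$ is the choice of $k_1,\ldots,k_{n-1}$ for which the final queue, read from the front, is $w_1\cdots w_{n-1}$.
\end{definition}

The history exists and is unique. Indeed, the place of $b$ at the end of stage $b$ determines $k_b$, and hence determines the queue at the end of stage $b-1$.

Let $\ell=\sum_b k_b$ be the number of moves. An \emph{arrival} of a particle is its entry or one of its moves. Suppose that move $i$ is made by the particle $a_i$ in stage $b_i$, and that the previous arrival of this particle was in stage $r_i$. Set
\begin{equation}
p_i=i-r_i,\qquad q_i=b_i+p_i,\qquad \mu_i=n-r_i.
\label{e:data}
\end{equation}
At its previous arrival, $a_i$ had $r_i-1$ particles ahead of it. So the moves made strictly between that arrival and move $i$ are those numbered $p_i+1,\ldots,i-1$. Particles reach the front in their order of arrival, so $r_i$ and $p_i$ are weakly increasing, as is $b_i$. Therefore $\mu$ is a partition, $q_i$ is weakly increasing, and, since $1\leq r_i\leq b_i$,
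\begin{equation}
0\leq p_i<i\leq q_i.
\label{e:ineq}
\end{equation}

For example, $w=13524$ rotates to $24135$. The queues at the ends of the four stages are $1$, $21$, $132$ and $2413$. The moving particles are $1,2,1,3$, and
\begin{equation}
\begin{gathered}
b=(2,3,4,4),\quad r=(1,2,2,3),\quad p=(0,0,1,1),\\
q=(2,3,5,5),\quad \mu=(4,3,3,2).
\end{gathered}
\label{e:running}
\end{equation}

\begin{definition}
For $a<c\leq n$, let $d_{ac}$ be the number of stages $b$ with $a<b<c$ in which $a$ does not move. The \emph{linear part} of $w$ is
\[
C_w=\prod_{a<c}(x_a+u_{n+1-c})^{d_{ac}}.
\]
\end{definition}

\begin{lemma}
We have $C_w=\Psi_{12\cdots n}/\prod_{i=1}^{\ell}Y_{b_i}(x_{a_i})$. Moreover, for $j\geq1$ the numbers $\nu^j_a=\#\{c>a\mid d_{ac}\geq j\}$ form a partition $\nu^j$, and
\begin{equation}
C_w=\prod_{j=1}^{n-2}K_{\nu^j}(x,u).
\label{e:linear}
\end{equation}
\label{lem:linear}
\end{lemma}

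\begin{proof}
Since $k_b<b$, the particle $a$ moves at most once in each stage, and it does not move in stage $a$. Hence $d_{ac}=c-a-1-m_{ac}$, where $m_{ac}$ is the number of moves of $a$ in stages less than $c$. This gives the first formula, because $Y_b(x_a)=\prod_{c>b}(x_a+u_{n+1-c})$.

By definition, $d_{ac}$ weakly increases with $c$. When $a+1$ enters, $a$ has not yet moved, and from then on the two particles move alternately. So for $c>a+1$ we have $m_{ac}\leq m_{a+1,c}+1$, that is, $d_{ac}\geq d_{a+1,c}$. The pairs $(a,n+1-c)$ with $d_{ac}\geq j$ thus form the diagram of a partition, which is $\nu^j$. Since $d_{ac}\leq n-2$, we obtain \eqref{e:linear}.
\end{proof}

\subsection{A residue formula}
\label{sec:formula}

We attach a variable $t_i$ to each move of the history.

\begin{definition}
For a polynomial $f$ in $t_1,\ldots,t_\ell$, set
\begin{equation}
\Phi(f)=\Res_{t_1,\ldots,t_\ell}\ f(t)\prod_{i=1}^{\ell}\frac{\prod_{p_i<j<i}(t_i-t_j)}{X_{b_i}(t_i)}.
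\label{e:Phi}
\end{equation}
The \emph{reduced weight} of $w$ is $F_w=\Phi(K_\mu(t,u))$.
\end{definition}

The reduced weight is homogeneous of degree $\sum_i(n-b_i)$. For example, $w=1432$ has $b=(2,3,3)$ and $r=(1,2,2)$, and
\begin{align*}
F_{1432}(x,0)&=\Res_{t_1,t_2,t_3}\frac{t_1^3t_2^2t_3^2\,(t_2-t_1)(t_3-t_2)}{X_2(t_1)X_3(t_2)X_3(t_3)}\\
&=(x_1^2+x_1x_2+x_2^2)(x_1x_2+x_1x_3+x_2x_3).
\end{align*}

On the ring, a move in stage $b$ carries one particle leftward past $n,n-1,\ldots,b+1$. We first compute the effect of these exchanges. For $A(z)$ monic of degree $b$ and for $b<c\leq n$, write $A_c=A\,X_{c-1}/X_b$. This is monic of degree $c-1$.

\begin{lemma}
Let $1\leq a\leq b<n$. Let $A$ and $f$ be polynomials in one variable over a commutative $\Q(x,u)$-algebra, with $A$ monic of degree $b$ and $\deg f\leq n-1$. Apply the operators $(z_l+u_{n-l})(z_{l+1}-x_a)\partial_l$, for $l=n-1,\ldots,b$ in this order, to
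\[
f(z_n)\prod_{c=b+1}^{n}(A_cY_c)(z_{c-1}).
\]
The result is
\[
\Res_t\ \frac{f(t)}{A(t)}\,(\varphi Y_b)(z_b)\prod_{c=b+1}^{n}(\widetilde A_cY_c)(z_c),
\]
where $\varphi(z)=(A(z)-A(t))/(z-t)$ and $\widetilde A(z)=(z-x_a)\varphi(z)$.
\label{lem:move}
\end{lemma}

\begin{proof}
Both expressions are polynomials in the coefficients of $A$ and $f$, so we may assume that the roots of $A$ are independent indeterminates. If $B$ is monic with simple roots and $\deg P\leq\deg B$, then the partial fraction expansion of $P/B$ gives
\begin{equation}
\partial_l\bigl(B(z_l)P(z_{l+1})\bigr)=\sum_{B(\theta)=0}\frac{P(\theta)}{B'(\theta)}\cdot\frac{B(z_l)}{z_l-\theta}\cdot\frac{B(z_{l+1})}{z_{l+1}-\theta}.
\label{e:bezout}
\end{equation}
For the first operator, take $B=A_n$ and $P=f$. We obtain one term for each root $\theta$ of $A_n$, with coefficient $f(\theta)/A_n'(\theta)$. Its factor in $z_{n-1}$ is $A_nY_{n-1}/(z-\theta)$, and its factor in $z_n$ is $A_n\cdot(z-x_a)/(z-\theta)$.

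Now let $b<c<n$, and consider a term whose factor in $z_c$ is $A_{c+1}Y_c/(z-\theta)$, where $\theta$ is a root of $A_{c+1}=A_c\cdot(z-x_c)$. Its factor in $z_{c-1}$ is still $A_cY_c$. The product $Y_c(z_{c-1})Y_c(z_c)$ commutes with $\partial_{c-1}$. If $\theta=x_c$, the term is symmetric in $z_{c-1},z_c$, and the next operator kills it. Otherwise, use \eqref{e:bezout} with $B=A_c$ and $P=A_{c+1}/(z-\theta)$. Only the root $\theta$ contributes. The coefficient is multiplied by $\theta-x_c$, the factor in $z_{c-1}$ becomes $A_cY_{c-1}/(z-\theta)$, and the factor in $z_c$ becomes $A_cY_c\cdot(z-x_a)/(z-\theta)$.

After the last operator, only the roots of $A$ remain. The term of such a root $\theta$ has the stated factors with $t=\theta$, and its coefficient is
\[
\frac{f(\theta)}{A_n'(\theta)}\prod_{b<c<n}(\theta-x_c)=\frac{f(\theta)}{A'(\theta)}. \qedhere
\]
\end{proof}

\begin{theorem}
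For every state $w$, we have $\Psi_w=C_wF_w$.
\label{thm:formula}
\end{theorem}

\begin{proof}
Consider a moment of the history at which $i$ moves have been made and the queue has length $b$. Let $v$ be the state consisting of the queue followed by $b+1,\ldots,n$. For a particle $a$ in the queue, let $r(a)$ be the stage of its latest arrival. We construct
\begin{itemize}
\item rings $\Q(x,u)=R_0\subseteq\cdots\subseteq R_i$, with $R_j$ generated over $R_{j-1}$ by $t_j$;
\item $R_{j-1}$-linear maps $L_j\colon R_j\rightarrow R_{j-1}$ for $j\leq i$; and
\item monic polynomials $A$ and $\varphi_a$ in $R_i[z]$, of degrees $b$ and $r(a)-1$,
\end{itemize}
such that, with $\gamma_i=\Psi_{12\cdots n}/\prod_{j\leq i}Y_{b_j}(x_{a_j})$,
\begin{equation}
\psi_v=\gamma_i\,L_1\cdots L_i\Bigl(\,\prod_{j\leq i}Y_{r_j}(t_j)\prod_{l\leq b}(\varphi_{v_l}Y_{r(v_l)})(z_l)\prod_{c>b}(A_cY_c)(z_c)\Bigr).
\label{e:induct}
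\end{equation}
Here the $L_j$ act on the coefficients of polynomials in $z_1,\ldots,z_n$.

For the empty queue, take $A=1$. Then \eqref{e:induct} is Theorem~\ref{thm:cantini}(1). When $b+1$ enters, set $\varphi_{b+1}=A$ and then multiply $A$ by $z-x_{b+1}$. Neither side of \eqref{e:induct} changes.

Suppose that $i-1$ moves have been made and that $a=a_i$ is about to move. Put
\[
R_i=R_{i-1}[t_i]/(A(t_i)),\qquad L_i(h(t_i))=\Res_t\frac{h(t)\varphi_a(t)}{A(t)}.
\]
The map $L_i$ is well defined, because a polynomial has residue zero. Use Theorem~\ref{thm:cantini}(2) to place $a$ in position $n$, and Theorem~\ref{thm:cantini}(3) to carry it to position $b$. These exchanges divide by $Y_b(x_a)$ and apply the operators of Lemma~\ref{lem:move}, which commute with $L_1,\ldots,L_{i-1}$. The lemma, with $f=\varphi_aY_{r_i}$, gives \eqref{e:induct} for the new state. The new $\varphi_a$ is $A/(z-t_i)\in R_i[z]$, and the new $A$ is $z-x_a$ times this polynomial.

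We next simplify $L_i$. Just after the previous arrival of $a$, we had $A=(z-x_a)\varphi_a$. Each later arrival of a particle $c$ multiplies $A$ by $z-x_c$ and, if it is move $j$, also divides $A$ by $z-t_j$. Between the previous arrival of $a$ and move $i$, each of the other $b_i-1$ particles in the queue arrives exactly once. So just before move $i$ we have
\[
A(z)\prod_{p_i<j<i}(z-t_j)=\varphi_a(z)\,X_{b_i}(z).
\]
Monic polynomials are invertible as Laurent series in $z^{-1}$, and therefore
\[
L_i(h(t_i))=\Res_t\ h(t)\,\frac{\prod_{p_i<j<i}(t-t_j)}{X_{b_i}(t)}.
\]
It follows that $L_1\cdots L_\ell(f)=\Phi(f)$ for every polynomial $f$ in $t_1,\ldots,t_\ell$.

At the end of the history we have $v=w$. For each $l$, the factor of \eqref{e:induct} in $z_l$ is monic of degree $n-1$. Theorem~\ref{thm:cantini}(4) then gives $\Psi_w=\gamma_\ell\,\Phi(\prod_iY_{r_i}(t_i))$. Finally, $\prod_iY_{r_i}(t_i)=K_\mu(t,u)$, and $\gamma_\ell=C_w$ by Lemma~\ref{lem:linear}.
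\end{proof}

\section{Schubert loops}

\subsection{The feedback trace}
\label{sec:trace}

Fix $w$. If its history has no moves, then $F_w=1$, so assume $\ell\geq1$. Let $D$ be the operator of Definition~\ref{def:D} for the sequence $q$ in \eqref{e:data}.

\begin{definition}
The \emph{feedback word} $y=(y_1,\ldots,y_{q_\ell})$ is formed as follows. For $i=1,\ldots,\ell$, append those of $x_1,\ldots,x_{b_i}$ that have not yet appeared, and then those of $t_1,\ldots,t_{p_i}$ that have not yet appeared. For $f\in\Z[t_1,\ldots,t_\ell]$, the \emph{feedback operator} $T_f$ is the $\Z[x]$-linear operator on $\Z[x][t_1,\ldots,t_\ell]$ given by
\[
T_f(g)=D\bigl(f(z)g(z)\bigr)\big|_{z=y}\qquad\mbox{for } g\in\Z[t_1,\ldots,t_\ell].
\]
\end{definition}

Thus the first $q_i$ letters of $y$ are $x_1,\ldots,x_{b_i}$ and $t_1,\ldots,t_{p_i}$. For example, the data \eqref{e:running} give $y=(x_1,x_2,x_3,x_4,t_1)$.

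The polynomials that are homogeneous of degree $d$ in $t$ form a free $\Z[x]$-module of finite rank. Restrict $T_f$ to this module, project back onto it, and let $\tr_d(T_f)\in\Z[x]$ be the trace of the resulting endomorphism.

\begin{theorem}
We have $\tr_d(T_f)=0$ for $d>\ell(\deg f+\ell^2)$, and
\begin{equation}
\Phi(f)=\sum_{d\geq0}\tr_d(T_f).
\label{e:trace}
\end{equation}
\label{thm:trace}
\end{theorem}

\begin{proof}
Write $\Delta(s)=\prod_{j<i}(s_i-s_j)$, and expand
\[
\frac{f(s)\Delta(s)}{\prod_{i=1}^{\ell}\bigl(X_{b_i}(s_i)\prod_{j\leq p_i}(s_i-t_j)\bigr)}=\sum_{\alpha}\Omega_\alpha(s)\,t^\alpha
\]
by geometric series in the ratios $x_a/s_i$ and $t_j/s_i$. Lemma~\ref{lem:D} gives $T_f(t^\beta)=\sum_\alpha t^\alpha\Res_s s^\beta\Omega_\alpha(s)$. Computing the trace in the monomial basis, we obtain
\begin{equation}
\tr_d(T_f)=\Res_s\sum_{|\alpha|=d}\Omega_\alpha(s)\,s^\alpha.
\label{e:monomial-trace}
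\end{equation}

Give $s_i$ weight $i$, and give each $x_a$ weight $0$. Every term of the sum in \eqref{e:monomial-trace} is the product of a term of $f\Delta$, the monomial $\prod_is_i^{-q_i}$, some ratios $x_a/s_i$, and exactly $d$ ratios $s_j/s_i$ with $j\leq p_i$. By \eqref{e:ineq}, all of these ratios have negative weight. The term therefore has weight at most
\[
\ell\deg(f\Delta)-\sum_i iq_i-d.
\]
The residue extracts $(s_1\cdots s_\ell)^{-1}$, which has weight $-\sum_ii\geq-\sum_iiq_i$. So the residue vanishes when $d>\ell\deg(f\Delta)$, and this proves the first claim.

The same estimates show that the sum of $\Omega_\alpha(s)s^\alpha$ over all $\alpha$ converges in the completion of $\Z[x][s_1^{\pm1},\ldots,s_\ell^{\pm1}]$ with respect to decreasing weight. In that ring, the series $\sum_{k\geq0}s_j^k/s_i^{k+1}$ is the inverse of $s_i-s_j$ whenever $j<i$. These inverses cancel the factors of $\Delta$ with $j\leq p_i$, leaving
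\[
\sum_\alpha\Omega_\alpha(s)\,s^\alpha=f(s)\prod_{i=1}^{\ell}\frac{\prod_{p_i<j<i}(s_i-s_j)}{X_{b_i}(s_i)}.
\]
Taking residues gives \eqref{e:trace}.
\end{proof}

\subsection{The counting rule}
\label{sec:loops}

We now compute the same trace in the Schubert basis. Put
\[
M=\ell^2(n+\ell),\qquad m=n+\ell+n\ell+M.
\]
Since $\ell<n^2$, both numbers are bounded by a polynomial in $n$. Extend the feedback word to a shuffle of $x_1,\ldots,x_m$ and $t_1,\ldots,t_m$ by appending the missing $x$'s and then the missing $t$'s. Let $\varepsilon\in\Sym_{2m}$ be the permutation of this shuffle.

\begin{definition}
Suppose that $\sigma\in\Sym_m$ and that $\tau$ fits $\mu$. A \emph{Schubert loop} of type $(w;\sigma,\tau)$ consists of
\begin{enumerate}
\item permutations $\rho,\eta\in\Sym^{(\ell)}\cap\Sym_m$ such that $\inv(\rho)\leq M$ and $\eta\down$ is defined;
\item a witness in $\Wit_{2m}(\tau w_\mu,\rho;\eta)$; and
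\item a witness in $\Wit_{2m}(\varepsilon,\eta\down;(\sigma\times\rho)\varepsilon)$.
\end{enumerate}
Let $\Loop(w;\sigma,\tau)$ be the set of these loops. For all other $\sigma$ and $\tau$, let it be empty.
\label{def:loop}
\end{definition}

Thus a loop passes from $\rho$ to $\eta$ by a multiplication, from $\eta$ to $\eta\down$ by a fixed sequence of adjacent exchanges, and from $\eta\down$ back to $\rho$ by splitting off $\sigma$. For a history with no moves, we allow a single empty loop, for which $\sigma$ and $\tau$ are the identity.

\begin{theorem}
For every state $w$, we have
\begin{equation}
F_w=\sum_{\sigma,\tau}\#\Loop(w;\sigma,\tau)\,\sch_\sigma(x)\,\sch_\tau(u).
\label{e:main}
\end{equation}
The function that sends permutations $w,\sigma,\tau$, given in one-line notation, to $[\sch_\sigma(x)\sch_\tau(u)\mid F_w]$ belongs to $\sharpP$.
\label{thm:main}
\end{theorem}

\begin{proof}
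The polynomial $F_w$ involves no $x_a$ with $a\geq n$, and its degree is at most $n\ell$. By \eqref{e:size}, only permutations $\sigma\in\Sym_m$ can occur in its expansion. By \eqref{e:cauchy}, only permutations $\tau$ that fit $\mu$ can occur, and the coefficient of $\sch_\tau(u)$ is $\Phi(\sch_\kappa)$ with $\kappa=\tau w_\mu$. Here $\kappa\in\Sym^{(\ell)}$, because $K_\mu$ involves only $t_1,\ldots,t_\ell$, and $\inv(\kappa)\leq|\mu|\leq n\ell$.

The $\sch_\rho$ with $\rho\in\Sym^{(\ell)}$ and $\inv(\rho)=d$ form a basis of the homogeneous polynomials of degree $d$ in $t_1,\ldots,t_\ell$. Theorem~\ref{thm:trace} therefore gives
\[
\Phi(\sch_\kappa)=\sum_{\substack{\rho\in\Sym^{(\ell)}\\ \inv(\rho)\leq M}}[\sch_\rho(t)\mid T_{\sch_\kappa}(\sch_\rho)].
\]
By the definition of the feedback operator,
\[
T_{\sch_\kappa}(\sch_\rho)=\sum_{\eta}c_{\kappa,\rho}^{\eta}\,\sch_{\eta\down}(y),
\]
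where the sum is over those $\eta$ for which $\eta\down$ is defined. In a nonzero term, $\eta\in\Sym^{(\ell)}$ and $\eta\down\in\Sym^{(q_\ell)}$, where $q_\ell\leq n+\ell$. Both have at most $n\ell+M$ inversions. So \eqref{e:size} places $\kappa$, $\rho$, $\eta$ and $\eta\down$ in $\Sym_m$. Lemma~\ref{lem:shuffle} now gives
\begin{equation}
[\sch_\sigma(x)\sch_\tau(u)\mid F_w]=\sum_{\rho,\eta}c_{\tau w_\mu,\rho}^{\eta}\;c_{\varepsilon,\eta\down}^{(\sigma\times\rho)\varepsilon},
\label{e:two-constants}
\end{equation}
summed over the pairs in Definition~\ref{def:loop}(1). By Theorem~\ref{thm:HY}, this is the number of loops.

The history of $w$, and from it $q$, $w_\mu$ and $\varepsilon$, can be computed in polynomial time. The conditions on $\sigma$ and $\tau$ can be tested in polynomial time as well. Encode a loop by the one-line notations of $\rho$ and $\eta$ in $\Sym_m$, followed by the two witnesses. This encoding is unique and has length polynomial in $n$. To check it, we inspect descents and inversions, perform the $\sum_i(q_i-i)\leq n\ell$ exchanges that define $\eta\down$, and run the algorithm of Theorem~\ref{thm:HY} twice. Hence the number of loops is a $\sharpP$ function.
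\end{proof}

Formula \eqref{e:two-constants} does not depend on Theorem~\ref{thm:HY}, so any counting rule for structure constants, such as that of Lam \cite{Lam26}, turns it into a counting rule for the TASEP.

For example, take $w=13524$, $\sigma=13452$ and $\tau=13542$. The coefficient is known to be $2$, and \cite[Section 6]{SP26} asks what the two objects are. From \eqref{e:running}, we have $\kappa=246513$ and $y=(x_1,x_2,x_3,x_4,t_1)$. Only $t_1$ is fed back, so $\sch_\rho$ must be a power $t_1^d$. Moreover,
\[
D(z_1^d\,\sch_{246513})=\partial_1\partial_2(z_1^d\,\sch_{241563})
\]
has degree at most $1$ in $z_5$, so $d\leq1$. Monk's rule leaves three candidates, each with $c_{\kappa,\rho}^{\eta}=1$:
\[
\begin{array}{c|c|c|c}
\rho & \eta & \eta\down & [\sch_{13452}(x)\sch_\rho(t)\mid\sch_{\eta\down}(y)]\\ \hline
12 & 246513 & 124563 & 1\\
21 & 346512 & 134562 & 1\\
21 & 426513 & 142563 & 0
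\end{array}
\]
In the first row, $\sch_{124563}$ is the third elementary symmetric polynomial in five variables. The second row is \eqref{e:shuffle-ex}. In the third, every monomial of $\sch_{142563}$ has degree at least $2$ in the first two variables, so $x_2x_3x_4t_1$ does not occur. The two loops are the first two rows, each with its unique pair of witnesses.

\subsection{The full weights}
\label{sec:full}

To pass from $F_w$ to $\Psi_w$, we multiply by the factors $K_{\nu^j}$ of Lemma~\ref{lem:linear} one at a time. Let $n\geq2$ and $N=n+\binom n3$.

\begin{definition}
An \emph{extended loop} of type $(w;\sigma,\tau)$ consists of
\begin{enumerate}
\item permutations $\sigma_j,\tau_j\in\Sym_N$ for $0\leq j\leq n-2$, with $\sigma_{n-2}=\sigma$ and $\tau_{n-2}=\tau$;
\item an element of $\Loop(w;\sigma_0,\tau_0)$; and
\item for $1\leq j\leq n-2$, a permutation $\theta_j$ that fits $\nu^j$, together with one witness from each of
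\[
\Wit_N(\theta_jw_{\nu^j},\sigma_{j-1};\sigma_j)\qquad\mbox{and}\qquad\Wit_N(\theta_j,\tau_{j-1};\tau_j).
\]
\end{enumerate}
Let $\ELoop(w;\sigma,\tau)$ be the set of these extended loops.
\end{definition}

\begin{corollary}
For every state $w$, we have
\begin{equation}
\Psi_w=\sum_{\sigma,\tau}\#\ELoop(w;\sigma,\tau)\,\sch_\sigma(x)\,\sch_\tau(u),
\label{e:full}
\end{equation}
and these coefficients belong to $\sharpP$. In particular, the coefficient of $\sch_\sigma(x)$ in the Lam--Williams weight $\Psi_w(x,0)$ is $\#\ELoop(w;\sigma,\mathrm{id})$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:formula} and \eqref{e:linear}, we have $\Psi_w=F_w\prod_jK_{\nu^j}(x,u)$. Expand $F_w$ by Theorem~\ref{thm:main} and each $K_{\nu^j}$ by \eqref{e:cauchy}, and multiply in order. Every factor and every partial product involves at most $n$ variables of each alphabet and has degree at most $\deg\Psi_w=\binom n3$. By \eqref{e:size}, all permutations that occur lie in $\Sym_N$, so Theorem~\ref{thm:HY} gives \eqref{e:full}. An extended loop has polynomial size, and checking it takes one check of a loop, $n-2$ inversion tests and $2(n-2)$ checks of witnesses.
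\end{proof}

Finally, $\sch_\sigma(x)$ is the sum of $x^{\wt(P)}$ over the reduced pipe dreams $P$ of shape $\sigma$ \cite{BB93,BJS93}. Thus \eqref{e:full} also gives the positive monomial formula
\[
\Psi_w=\sum_{(E,P,Q)}x^{\wt(P)}u^{\wt(Q)},
\]
where $E$ ranges over the extended loops of all types $(w;\sigma,\tau)$, and $P$ and $Q$ range over the reduced pipe dreams of shapes $\sigma$ and $\tau$.

\end{document}
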